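\documentclass[12pt, reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\coeff}{\operatorname{coeff}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\begin{document}

\title[Free gauge theories and matrix invariants]{The phase diagram of free gauge theories and asymptotic formulas for matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A16, 16R30, 31A15, 60B20, 81T13, 82B26}
\keywords{matrix invariants; deconfinement; constant terms; saddle points; logarithmic capacity; asymptotic formulas}

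\begin{abstract}
We study the number of gauge-invariant states in free $U(N)$ gauge theories with adjoint matter. Sundborg, and Aharony, Marsano, Minwalla, Papadodimas and Van Raamsdonk, predicted that such a theory has exactly one phase transition as $N\to\infty$. We prove this for every bosonic spectrum and for every free theory of gauge fields, conformal scalars and fermions on the three-sphere, including $\mathcal N=4$ super Yang--Mills theory. We also prove an asymptotic formula for the partition function at every temperature above the transition. As a consequence, we obtain asymptotic formulas for the number of states of $\mathcal N=4$ theory and for the number of invariants of several matrices. The main step is to show that a non-convex logarithmic energy on the circle has a unique minimizer up to rotation.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

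A classical enumeration problem asks for the number of polynomials in several $N\times N$ matrices that are invariant under simultaneous conjugation. The same problem arises in physics, where the invariants are the states of a free gauge theory on a compact space. In the general form of the problem there are $b_m$ matrices of degree $m$ with commuting entries ({\it bosons}) and $f_m$ with anticommuting entries ({\it fermions}). We write
\[
z_B(q):=\sum_{m\ge1}b_mq^m,\qquad z_F(q):=\sum_{m\ge1}f_mq^m,\qquad z(q)=\sum_{m\ge1}z_mq^m:=z_B(q)+z_F(q).
\]
We assume throughout that $z$ converges for $|q|<1$ and that $\sum z_m\ge2$. There is then a unique $q_H\in(0,1)$ with $z(q_H)=1$, which corresponds to the {\it Hagedorn temperature}.

Let $c_N(n)$ be the dimension of the space of invariants of degree $n$. For example, if $z=z_B=2q$, then the invariants of degree $2$ are spanned by
\[
(\operatorname{tr}X)^2;\quad \operatorname{tr}X\operatorname{tr}Y;\quad(\operatorname{tr}Y)^2;\quad\operatorname{tr}X^2;\quad\operatorname{tr}XY;\quad\operatorname{tr}Y^2,
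\]
so $c_1(2)=3$ and $c_N(2)=6$ for $N\ge2$. The Molien--Weyl formula expresses the generating function, or {\it partition function}, as a constant term:
\begin{equation}\label{E:CT}
Z_N(q):=\sum_{n\ge0}c_N(n)q^n=\frac1{N!}\coeff\left[x^0\right]\prod_{i\ne j}\left(1-\frac{x_i}{x_j}\right)\prod_{i,j=1}^N\prod_{m\ge1}\frac{(1+q^mx_i/x_j)^{f_m}}{(1-q^mx_i/x_j)^{b_m}}.
\end{equation}
Set $a_k=a_k(q):=z_B(q^k)+(-1)^{k+1}z_F(q^k)$. For a measure $\nu$ on $\T:=\R/2\pi\Z$, with Fourier coefficients $\widehat\nu(k):=\int e^{-ik\theta}d\nu$, define
\[
E_q(\nu):=\sum_{k\ge1}\frac{1-a_k(q)}k\,|\widehat\nu(k)|^2.
\]
Standard large deviation estimates, recalled in Section \ref{S:var}, show that
\begin{equation}\label{E:F}
F(q):=\lim_{N\to\infty}N^{-2}\log Z_N(q)=-\min_\nu E_q(\nu)\qquad(0<q<1),
\end{equation}
where $\nu$ runs over probability measures. If $q\le q_H$, then all $a_k\le1$, and so $F(q)=0$.

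Sundborg \cite{Sun} and Aharony, Marsano, Minwalla, Papadodimas and Van Raamsdonk \cite{AMMPV} argued that there is precisely one phase transition, which is of first order and takes place at $q_H$. For $q>q_H$, the solution in Section 5.4 of \cite{AMMPV} is based on a symmetric measure carried by a single arc. The difficulty in justifying this is that $E_q$ is no longer convex, and has other critical points. In the bosonic case, for instance, if $q^p>q_H$, then pulling back a minimizer of $E_{q^p}$ under $\theta\mapsto p\theta$ gives a critical point of $E_q$ with at least $p$ arcs (saddle points with several peaks are studied in \cite{AMT}). A further transition could occur if the support were to split, or if another critical point were to take over.

Later work has largely concerned the neighborhood of $q_H$, or the model in which only $a_1$ is retained; see Liu \cite{Liu} and O'Connor and Ramgoolam \cite{OR}. The closest rigorous result is due to Borot, Guionnet and Kozlowski \cite{BGK}, who proved asymptotic expansions for similar integrals on the real line. Uniqueness, regularity and non-degeneracy of the minimizer are hypotheses of their theorem. To our knowledge, none of these properties has been established throughout $(q_H,1)$ for any of the examples in Table \ref{Tab:ex}.

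We prove all three, up to rotation, under either of the following conditions.
\begin{itemize}
\item[(H1)] There are no fermions.
\item[(H2)] We have $z(q^k)\le k^{-3}z(q)$ for all $k\ge1$ and $0<q<1$.
\end{itemize}
Condition (H2) holds for every free theory of gauge fields, conformal scalars and Weyl fermions on $S^3$ (see Section \ref{S:sphere}).

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|c|}\hline
Theory & $z(q)$ & Fermions & $q_H$ & $\varepsilon_H$\\ \hline\hline
$d\ge2$ matrices & $dq$ & none & $1/d$ & $1/4$\\ \hline
Yang--Mills on $S^3$ & $\sum_m2(m^2-1)q^m$ & none & $2-\sqrt3$ & $3/4$\\ \hline
$\mathcal N=4$ theory on $S^3$ & $\sum_m2(m^2-1)q^m$ & odd $m$ & $2-\sqrt3$ & $3/4$\\ \hline
\end{tabular}
\end{center}
\caption{The principal examples, with $\varepsilon_H:=\frac14q_Hz'(q_H)$. In the last row the degree is twice the energy.}
\label{Tab:ex}
\end{table}

Our first result confirms the predicted phase diagram.

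\begin{theorem}\label{T:phase}
Assume {\rm(H1)} or {\rm(H2)}.
\begin{enumerate}
\item For $q_H<q<1$, the minimizers of $E_q$ are exactly the rotations of one measure
\[
d\mu_q=h(\theta)\sqrt{\alpha^2-\theta^2}\,d\theta\qquad(|\theta|\le\alpha),
\]
where $0<\alpha<\pi$ and $h$ is even, positive and analytic on $[-\alpha,\alpha]$.
\item The function $F$ is real analytic on $(q_H,1)$, and $\varepsilon(q):=qF'(q)$ increases strictly from $\varepsilon_H$ to $\infty$ on this interval.
\end{enumerate}
In particular, $q_H$ is the only singularity of $F$ in $(0,1)$, and $F'$ jumps there.
\end{theorem}

\begin{remark*}
We do not settle the case of spectra that contain fermions and violate (H2). What is missing there is Proposition \ref{P:arc}, which states that every minimizer is supported on one arc.
\end{remark*}

Our next result sharpens \eqref{E:F} to an asymptotic formula.

\begin{theorem}\label{T:Z}
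Assume {\rm(H1)} or {\rm(H2)}. As $N\to\infty$, uniformly on compact subsets of $(q_H,1)$,
\[
Z_N(q)\sim C(q)\,N^{\frac{11}{12}}e^{N^2F(q)},\qquad C(q):=\frac{2\sqrt\pi\,e^{\zeta'(-1)}\,\widehat\mu_q(1)}{\sqrt{\det(1-\Lambda_q)}}.
\]
Here $\Lambda_q$ is the trace class matrix defined in Section \ref{S:Z}, and $C$ is positive and continuous.
\end{theorem}

Our final result concerns the coefficients. It applies to every row of Table \ref{Tab:ex}.

\begin{theorem}\label{T:c}
Suppose that $\gcd\{m:z_m\ne0\}=1$. Assume either {\rm(H1)}, or {\rm(H2)} together with $z_{km}\ge k^2z_m$ for all $k,m$. Let $N\to\infty$ with $n/N^2$ in a compact subset of $(\varepsilon_H,\infty)$, and define $q$ by $\varepsilon(q)=n/N^2$. Then $\varepsilon'(q)>0$, and uniformly
\[
c_N(n)\sim\frac{C(q)}{\sqrt{2\pi q\varepsilon'(q)}}\,N^{-\frac1{12}}\,q^{-n}e^{N^2F(q)}.
\]
\end{theorem}

In Section \ref{S:var} we pass from the constant term to the variational problem. We show that minimizers are supported on one arc in Section \ref{S:planes} under (H2), and in Section \ref{S:cap} under (H1). The second case rests on a rearrangement inequality for sets of given logarithmic capacity. Theorem \ref{T:phase} is proved in Section \ref{S:unique}, and the two asymptotic formulas in Section \ref{S:asymp}.

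\section{The constant term and the variational problem}\label{S:var}

In this section we write \eqref{E:CT} as an integral and collect the basic properties of its saddle points. We use \cite{Ran,ST} as general references for potential theory.

Cauchy's Theorem gives
\begin{equation}\label{E:int}
Z_N(q)=\frac1{N!}\int_{\T^N}\prod_{i<j}\left|e^{i\theta_i}-e^{i\theta_j}\right|^2\exp\left(N^2\sum_{k\ge1}\frac{a_k(q)}k\left|\widehat L_N(k)\right|^2\right)\prod_{j=1}^N\frac{d\theta_j}{2\pi},
\end{equation}
where $L_N:=\frac1N\sum\delta_{\theta_j}$. Define
\[
G(\theta):=-\log\left|1-e^{i\theta}\right|,\qquad K(\theta):=\sum_{k\ge1}\frac{a_k}k\cos k\theta,\qquad A(\theta):=\frac1\pi\sum_{k\ge1}a_k\cos k\theta,
\]
and $W:=G-K$. Then $K=G*A$ is analytic, and $E_q(\nu)=\int W*\nu\,d\nu$. Each boson contributes a Poisson kernel to $A$, and each fermion contributes the negative of a Poisson kernel centered at $\pi$, up to additive constants. Hence
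\begin{equation}\label{E:A'}
A'(\theta)<0\qquad(0<\theta<\pi).
\end{equation}
We write $I(\nu,\nu'):=\int G*\nu\,d\nu'$ and $I(\nu):=I(\nu,\nu)=\sum_{k\ge1}|\widehat\nu(k)|^2/k$. The potential $U^\nu(x):=-\int\log|x-e^{i\theta}|\,d\nu(\theta)$ extends $G*\nu$ from the unit circle to the plane.

By Hiai and Petz \cite{HP}, the empirical eigenvalue measure of a Haar unitary matrix satisfies a large deviation principle with speed $N^2$ and rate function $I$. Varadhan's Lemma then gives \eqref{E:F}. It also shows that the part of \eqref{E:int} where $L_N$ lies outside a given weak neighborhood of the set of minimizers has relative size $O(e^{-cN^2})$.

For $\tau>0$ and a real analytic function $V$ on $\T$, the {\it equilibrium measure of mass $\tau$} is the unique minimizer of $I(\nu)-2\int Vd\nu$ among positive measures of mass $\tau$. The following is the circular version of a well known result \cite{DKM}.

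\begin{lemma}\label{L:eq}
The equilibrium measure $\nu$ has density $\frac1\pi\sqrt{\max(-R,0)}$, where
\begin{equation}\label{E:R}
R(\zeta):=V'(\zeta)^2-\frac{\tau^2}4+\int\left(V'(\zeta)-V'(\theta)\right)\cot\frac{\zeta-\theta}2\,d\nu(\theta)
\end{equation}
is analytic near $\R$. Thus its support is $\T$ or a finite union of arcs. The function $G*\nu-V$ is constant on the support and no smaller elsewhere, and $((G*\nu-V)')^2=R$ off the support.
\end{lemma}

\begin{proof}
When $\nu$ is moved by $\theta\mapsto\theta+t\eta(\theta)$, the derivative of $-I$ at $t=0$ is
\[
D_\nu(\eta):=\iint\frac12\cot\frac{\theta-\phi}2\,\left(\eta(\theta)-\eta(\phi)\right)d\nu(\theta)d\nu(\phi).
\]
Put $\eta_\zeta(\theta):=\frac12\cot\frac{\zeta-\theta}2$ and $g(\zeta):=\int\eta_\zeta\,d\nu$. The addition formula for the cotangent gives
\begin{equation}\label{E:loop}
D_\nu(\eta_\zeta)=g(\zeta)^2+\frac{\tau^2}4.
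\end{equation}
By minimality, $D_\nu(\eta)=-2\int V'\eta\,d\nu$ for real $\eta$, and hence for complex $\eta$. Therefore $(g+V')^2=R$, and Stieltjes inversion gives the density. The other assertions follow from the variational conditions \cite[Theorem I.1.3]{ST}, the continuity of $G*\nu$, and the identity $(G*\nu)'=-g$ off the support.
\end{proof}

From now on $q>q_H$, and we often omit $q$ from the notation. Let $\mu$ be a minimizer of $E$, with support $S$. The functionals $E(\nu)$ and $I(\nu)-2\int K*\mu\,d\nu$ have the same directional derivatives at $\mu$, and the second is convex. Thus $\mu$ is the equilibrium measure for $V=K*\mu$. It has a continuous density $\rho$, and
\begin{equation}\label{E:w}
w:=W*\mu+F\ge0\ \text{ on }\T,\qquad w=0\ \text{ on }S.
\end{equation}
Testing $E$ on the density $(1+\cos\theta)/2\pi$ gives
\begin{equation}\label{E:test}
F\ge\frac{a_1-1}4>0.
\end{equation}
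Since $w$ has mean value $F$, it follows that $S\ne\T$. The next two sections prove the following statement.

\begin{proposition}\label{P:arc}
Under {\rm(H1)} or {\rm(H2)}, the support of every minimizer of $E$ is a single arc.
\end{proposition}

\section{Rotating planes and theories on the three-sphere}\label{S:planes}

In this section we assume (H2). We first show that the first Fourier coefficient of a minimizer dominates the others. This supplies a starting position for a rotational form of the method of moving planes \cite{GNN}.

\subsection{Dominance of the first harmonic}\label{S:sphere}

We begin by checking (H2) on $S^3$. Let $q=e^{-y}$, and let the degree be twice the energy. A conformal scalar, a Weyl fermion and a gauge field contribute
\[
\frac{\cosh y}{4\sinh^3y},\qquad\frac1{2\sinh^3y},\qquad\frac{3e^{-y}-e^{-3y}}{4\sinh^3y}
\]
to $z$, respectively \cite{AMMPV}. It suffices that each of these is decreasing after multiplication by $y^3$. This is clear for the last two. For the first it amounts to $3\sinh t\le t(2+\cosh t)$ with $t=2y$, which holds term by term in the Taylor series.

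Let $\widetilde E$ denote the functional $E$ with $a_k$ replaced by $z(q^k)$. Then $\widetilde E\le E$, so the following lemma applies to all minimizers of $E$.

\begin{lemma}\label{L:first}
Assume {\rm(H2)}. If $\nu$ is a probability measure with $\widetilde E(\nu)\le-F$, then
\[
\sum_{k\ge2}\frac{|\widehat\nu(k)|}{k^2}<|\widehat\nu(1)|\qquad\text{and}\qquad\sum_{k\ge2}\frac{|\widehat\nu(k)|^2}{k^3}<|\widehat\nu(1)|^2.
\]
\end{lemma}

\begin{proof}
Write $a:=a_1=z(q)$ and $r:=|\widehat\nu(1)|$. We have $\sum_{k\ge2}k^{-2}<0.645$, $\sum_{k\ge2}k^{-3}<0.203$ and $\sum_{k\ge2}k^{-4}<0.083$. Both claims are therefore clear if $r\ge0.65$, and we suppose that $r<0.65$. By hypothesis,
\begin{equation}\label{E:first}
\sum_{k\ge2}\left(1-\frac a{k^3}\right)\frac{|\widehat\nu(k)|^2}k\le(a-1)r^2-F.
\end{equation}
Testing $E$ on the Poisson kernel with coefficients $(3/4)^{k/2}$, and using $|a_k|\le ak^{-3}$, gives
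\[
F\ge\tfrac34a-\tfrac9{16}\cdot0.083\,a-\log4\ge0.7a-1.39.
\]
If $a\ge4$, then $1-ak^{-3}\ge-(a-4)k^{-3}$, so the left side of \eqref{E:first} is at least $-0.09(a-4)$. This gives $(a-1)r^2\ge0.61a-1.03\ge0.47(a-1)$, contrary to $r<0.65$.

Thus $a<4$. Now \eqref{E:test} and \eqref{E:first} give $r\ge\frac12$ and
\[
\sum_{k\ge2}\frac{|\widehat\nu(k)|^2}k\le6\left(r^2-\tfrac14\right)\le2.5\,r^2.
\]
The first claim follows from Cauchy--Schwarz, since $2.5\cdot0.203<1$. The second follows since $2.5<4$.
\end{proof}

\subsection{Proof of Proposition \ref{P:arc} under (H2)}

Rotate $\mu$ so that $\widehat\mu(1)>0$. For $-\pi<\phi<0$, a superscript $\phi$ denotes reflection by $\theta\mapsto2\phi-\theta$. Let $\Gamma_\phi:=(\phi,\phi+\pi)$ and $\nu_\phi:=\rho-\rho^\phi$. The first Fourier coefficient shows that $\nu_\phi\ne0$. Let $\Omega$ be the set of $\phi\in(-\pi,0)$ such that $A*\nu_\phi\ge0$ on $\Gamma_\phi$. This set is relatively closed. It contains $-\pi/2$, since for $\phi=-\pi/2$ and $0<t<\pi$ the inequality $|\sin kt|\le k\sin t$ and Lemma \ref{L:first} give
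\begin{align*}
A*\nu_\phi(\phi+t)&=\frac2\pi\sum_{k\ge1}a_k\sin kt\int\sin k(\theta-\phi)\,d\mu(\theta)\\
&\ge\frac{2a_1\sin t}\pi\left(\widehat\mu(1)-\sum_{k\ge2}\frac{|\widehat\mu(k)|}{k^2}\right)>0.
\end{align*}

We claim that $\nu_\phi\ge0$ on $\Gamma_\phi$ for all $\phi\in\Omega$. Let $\lambda:=A*\nu_\phi-\nu_\phi$, and let $\Pi$ be the half-plane that contains $\Gamma_\phi$ and is bounded by the axis of reflection. The potential $U^\lambda$ is continuous, and vanishes on $\partial\Pi$ and at infinity. On the circle it equals $w^\phi-w$, which is nonnegative on $S$. It is superharmonic in $\Pi\setminus S$, because $\lambda=A*\nu_\phi+\rho^\phi\ge0$ on $\Gamma_\phi\setminus S$. Hence $U^\lambda\ge0$ in $\Pi$.

At a point $\theta\in\Gamma_\phi\cap S^\phi$ we have $U^\lambda=-w\le0$, so $U^\lambda$ has a minimum there. Its radial derivative from inside the disc tends to $\pi\lambda(\theta)$. Thus $\lambda(\theta)\le0$, and $\nu_\phi(\theta)\ge A*\nu_\phi(\theta)\ge0$. At all other points of $\Gamma_\phi$ we have $\nu_\phi=\rho\ge0$. This proves the claim.

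For $\phi\in\Omega$, the claim and \eqref{E:A'} show that
\begin{equation}\label{E:odd}
A*\nu_\phi(\phi+t)=\int_0^\pi\left(A(t-s)-A(t+s)\right)\nu_\phi(\phi+s)\,ds
\end{equation}
is positive on $(0,\pi)$ and has simple zeros at $0$ and $\pi$. These properties persist when $\phi$ is perturbed. Hence $\Omega$ is open, and so $\Omega=(-\pi,0)$. The inequalities $\rho\ge\rho^\phi$ on $\Gamma_\phi$, for all these $\phi$, say that $\rho$ is nondecreasing on $(-\pi,0)$ and nonincreasing on $(0,\pi)$. Therefore $S$ is an arc. \qed

\section{Capacity, rearrangement, and bosonic theories}\label{S:cap}

Under (H1) the $a_k$ may decay arbitrarily slowly, and we need a different argument. Ordinary symmetrization is not suitable, as it increases the repulsive energy $I$. We instead decompose $\mu$ into equilibrium measures of sets, and replace each set by an arc of the same capacity.

\subsection{Equilibrium measures of unions of arcs}

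In this subsection and the next, $S$ denotes $\T$ or any finite union of non-degenerate closed arcs. Let $\omega_S$ be the probability measure on $S$ of least energy, and let $\ell(S):=I(\omega_S)$, so that $S$ has capacity $e^{-\ell(S)}$. Then $U^{\omega_S}\le\ell(S)$, with equality on $S$. We write $\omega^\ell$ for the equilibrium measure of the arc $[-\alpha,\alpha]$ with $\sin\frac\alpha2=e^{-\ell}$, which has capacity $e^{-\ell}$. We also put $\kappa(\ell):=|d\ell/d\alpha|=\frac12\cot\frac\alpha2$.

If $S=\bigcup_{j=1}^p[e_{2j-1},e_{2j}]$ with $e_1<\dots<e_{2p}<e_1+2\pi$, then the classical formula for $\omega_S$ (see \cite{PS}) states that $g(\zeta):=\int\eta_\zeta\,d\omega_S$ satisfies
\begin{equation}\label{E:g}
4g^2=\frac{P^2}{P_-P_+}.
\end{equation}
Here $P_-$, $P_+$ and $P$ are products of $p$ factors $\sin\frac{\zeta-t}2$, where $t$ runs over the left endpoints, the right endpoints, and one interior point of each gap, respectively. The function $P$ is determined up to a factor by the $p$ linear conditions that $g$ has integral zero over each gap. It therefore depends analytically on $e=(e_i)$. We write $\partial_i:=\partial/\partial e_i$.

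The first part of the next lemma is of a type familiar from Whitham theory \cite{FFM}.

\begin{lemma}\label{L:arcs}
Let $S\ne\T$ be as above.
\begin{enumerate}
\item Let $u$ be a real entire $2\pi$-periodic function, and let $\lambda\in\R$. At a critical point of $e\mapsto\int u\,d\omega_S-\lambda\ell(S)$, the Hessian of this function is diagonal.
\item We have $\sum_i|\partial_i\ell(S)|\ge\kappa(\ell(S))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma(x):=\ell(S)-U^{\omega_S}(x)-\frac12\log|x|$. For $x=e^{i\zeta}$ this equals $\Re\int_{e_i}^\zeta g$. By \eqref{E:g}, near $e_i$ we have
\[
\gamma=\Re\left(h_i(\zeta,e)\sqrt{\pm(\zeta-e_i)}\right),
\]
where $h_i$ is analytic, real for real arguments, and nonzero at $\zeta=e_i$. The derivatives of $\gamma$ with respect to $e$ are harmonic on the complement of $S$ in the Riemann sphere, and tend to zero at interior points of $S$.

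Let $i\ne j$. Near $e_i$, both $\partial_i\gamma$ and $\partial_i\partial_j\gamma$ have the form $c\Re(\pm(\zeta-e_i))^{-1/2}+o(1)$, with $c\ne0$ for the former. Moreover, $\partial_i\gamma$ tends to zero at all other endpoints, and $\partial_i\partial_j\gamma$ tends to zero at all endpoints other than $e_i$ and $e_j$. The maximum principle now gives
\[
\partial_i\partial_j\gamma=c_{ij}\,\partial_i\gamma+c_{ji}\,\partial_j\gamma
\]
with real $c_{ij}$ independent of $x$. Expanding at $x=0$, we see that $\ell(S)$ and all $\widehat\omega_S(k)$ satisfy this same relation. So does $\int u\,d\omega_S-\lambda\ell(S)$, and the claim follows.

(2) Moving $\omega_S$ by $\theta\mapsto\theta+t\eta(\theta)$ gives an upper bound for $\ell$ of the displaced set, with equality at $t=0$. Hence $D_{\omega_S}(\eta)=-\sum_i\eta(e_i)\partial_i\ell$. By \eqref{E:loop}, the residue of $g^2$ at $e_i$ is thus $-\partial_i\ell$. There are real partial fraction expansions
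\[
\frac{P_-}{P_+}=m_0+\sum_{j=1}^pm_j\cot\frac{\zeta-e_{2j}}2,\qquad\frac P{P_+}=n_0+\sum_{j=1}^pn_j\cot\frac{\zeta-e_{2j}}2.
\]
Since $P_-/P_+$ is positive in the gaps, $m_j>0$ for $j\ge1$. As $\zeta\to i\infty$, we have $P_-/P_+\to e^{-i|S|/2}$ and $4g^2\to-1$, so that $P/P_+\to\pm ie^{-i|S|/4}$. Therefore $\sum_{j\ge1}m_j=\sin\frac{|S|}2$ and $\sum_{j\ge1}n_j=\pm\cos\frac{|S|}4$.

The residue of $g^2$ at $e_{2j}$ is $n_j^2/(2m_j)$, and $\sum_i\partial_i\ell=0$ by rotation invariance. By Cauchy--Schwarz,
\[
\sum_i|\partial_i\ell|\ge\sum_{j=1}^p\frac{n_j^2}{m_j}\ge\frac{\cos^2(|S|/4)}{\sin(|S|/2)}=\frac12\cot\frac{|S|}4.
\]
Finally, the capacity of $S$ is at least $\sin(|S|/4)$ by \cite[Theorem 5.3.2]{Ran}.
\end{proof}

\subsection{A rearrangement inequality}

For $s\ge0$ define
\[
J_s(\nu,\nu'):=\sum_{k\ge1}\frac{e^{-sk^2}}k\Re\left(\widehat\nu(k)\overline{\widehat{\nu'}(k)}\right).
\]
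The proof of the next result follows the philosophy of Baernstein's star function, which was applied to equilibrium measures in \cite{BLP}. Here the supremum is taken over sets of given capacity rather than given length.

\begin{proposition}\label{P:rearr}
For all $S$, $S'$ and $s\ge0$,
\[
J_s(\omega_S,\omega_{S'})\le J_s\left(\omega^{\ell(S)},\omega^{\ell(S')}\right).
\]
\end{proposition}

\begin{proof}
For $s=0$ the left side is at most $\min(\ell(S),\ell(S'))$. The right side equals this minimum, because the two arcs are nested.

Now fix $S'$, and let $u_s$ solve the heat equation $\partial_su_s=u_s''$ with $u_0=G*\omega_{S'}$. Then $J_s(\omega_S,\omega_{S'})=\int u_s\,d\omega_S$. Similarly, $\Phi(s,\ell):=J_s(\omega^\ell,\omega^{\ell(S')})=\int u_s^*\,d\omega^\ell$ for an even solution $u_s^*$. For $s,\ell>0$, the endpoints $(-\alpha,\alpha)$ form a critical point of $\int u_s^*\,d\omega_S-\lambda\ell(S)$ when $\lambda=\Phi_\ell(s,\ell)$. By Lemma \ref{L:arcs}(1), the second derivatives of this function in the directions $(1,1)$ and $(-1,1)$ agree. This says that
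\begin{equation}\label{E:PDE}
\Phi_s=\kappa(\ell)^2\,\Phi_{\ell\ell}.
\end{equation}

Suppose that the proposition fails. Then for some $\delta>0$ and $p$, the function
\[
\Psi(s,S):=\int u_s\,d\omega_S-\Phi(s,\ell(S))-\delta s-\delta\ell(S)
\]
has a positive supremum over $s\ge0$ and sets with at most $p$ arcs. Along a maximizing sequence $s$ and $\ell$ are bounded, and we may assume that $s$ and the endpoints converge. Let $S$ be the limit set with isolated points removed. The values of $\ell$ converge to $\ell(S)$, by lower semicontinuity of $I$ in one direction and by exhausting $S$ with interior subarcs in the other. The equilibrium measures then converge to $\omega_S$, so the supremum is attained. At the maximum, $s>0$ and $S\ne\T$.

Put $\lambda:=\Phi_\ell(s,\ell(S))+\delta$. The endpoints of $S$ form a critical point of $\int u_s\,d\omega_S-\lambda\ell(S)$, so the Hessian is diagonal. Its value on any vector $v\in\{\pm1\}^{2p'}$, where $p'$ is the number of arcs of $S$, therefore equals its value on $(1,\dots,1)$. That value is $\int u_s''\,d\omega_S$. The second order condition for the maximum of $\Psi$ becomes
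\[
\int u_s''\,d\omega_S\le\Phi_{\ell\ell}\cdot\left(\sum_iv_i\,\partial_i\ell\right)^2.
\]
If $\Phi_{\ell\ell}\ge0$, we take all $v_i=1$, so that the right side vanishes. If $\Phi_{\ell\ell}<0$, we take $v_i$ to be the sign of $\partial_i\ell$ and use Lemma \ref{L:arcs}(2). In both cases \eqref{E:PDE} gives $\int u_s''\,d\omega_S\le\kappa^2\Phi_{\ell\ell}=\Phi_s$. Then $\partial_s\Psi\le-\delta$, which is impossible at a maximum with $s>0$.
\end{proof}

\subsection{Proof of Proposition \ref{P:arc} under (H1)}

Let $V:=K*\mu$. For $0<\tau\le1$, let $\nu_\tau$ be the equilibrium measure of mass $\tau$ for $V$, let $S_\tau$ be its support, and put $\ell_\tau:=\ell(S_\tau)$. We claim that
\begin{equation}\label{E:layer}
\mu=\int_0^1\omega_{S_\tau}\,d\tau,\qquad I(\mu)=2\int_0^1\tau\ell_\tau\,d\tau.
\end{equation}
On the real line this decomposition is due to Buyarov and Rakhmanov \cite{BR}. We include a short proof.

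Let $c_\tau(V)$ be the value of $V-G*\nu_\tau$ on $S_\tau$. Integrating $V-G*\nu_\tau\le c_\tau(V)$ against $\omega_S$ gives
\begin{equation}\label{E:MS}
c_\tau(V)=\max_S\left(\int Vd\omega_S-\tau\ell(S)\right),
\end{equation}
with the maximum attained at $S_\tau$. In particular, $\ell_\tau$ is monotone. Let $\mathcal F_\tau(V)$ be the maximum of $\int Vd\nu-\frac12I(\nu)$ over positive measures of mass $\tau$. It is concave in $\tau$, tends to zero with $\tau$, and has derivative $c_\tau(V)$, as one sees by rescaling $\nu_\tau$. Thus
\begin{equation}\label{E:Fc}
\mathcal F_1(V)=\int_0^1c_\tau(V)\,d\tau.
\end{equation}
Replace $V$ by $V+tu$, where $u$ is a trigonometric polynomial. The left side has derivative $\int u\,d\mu$ at $t=0$, by uniqueness of the maximizer. By \eqref{E:MS}, the integrand is convex and Lipschitz in $t$, and $\int u\,d\omega_{S_\tau}$ lies between its one-sided derivatives at $0$. This proves the first formula in \eqref{E:layer}. The second then follows from \eqref{E:MS} and \eqref{E:Fc}.

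Now set $\mu^*:=\int_0^1\omega^{\ell_\tau}d\tau$. Then
\[
I(\mu^*)=\iint\min(\ell_\tau,\ell_{\tau'})\,d\tau\,d\tau'\le\iint\ell_{\max(\tau,\tau')}\,d\tau\,d\tau'=I(\mu),
\]
and Proposition \ref{P:rearr} gives $J_s(\mu,\mu)\le J_s(\mu^*,\mu^*)$ for all $s>0$. By (H1) and the identity
\[
e^{-yk}=\frac y{2\sqrt\pi}\int_0^\infty s^{-\frac32}e^{-\frac{y^2}{4s}}e^{-sk^2}ds\qquad(y>0),
\]
there is a positive function $\varphi$ such that $E(\nu)=I(\nu)-\int_0^\infty J_s(\nu,\nu)\varphi(s)\,ds$. Since $\mu$ is a minimizer, we must have $J_s(\mu,\mu)=J_s(\mu^*,\mu^*)$ for all $s>0$. Letting $s\to\infty$ gives
\begin{equation}\label{E:eqfirst}
|\widehat\mu(1)|=\widehat{\mu^*}(1).
\end{equation}

For any $S$, the function
\[
x\exp\left(2\sum_{k\ge1}\frac{\widehat\omega_S(k)}kx^k\right)=x+2\widehat\omega_S(1)x^2+\cdots
\]
is starlike in the unit disc and bounded by $e^{2\ell(S)}$. Pick's theorem (see \cite[Chapter 2]{Dur}) states that the second coefficient of a normalized univalent function bounded by $M$ has modulus at most $2(1-1/M)$. Equality holds exactly for the maps onto the disc of radius $M$ with one radial slit. Hence $|\widehat\omega_S(1)|\le1-e^{-2\ell(S)}$, with equality exactly when $S$ is an arc or $\T$.

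By \eqref{E:layer} and \eqref{E:eqfirst}, equality holds for almost all $S_\tau$, and the numbers $\widehat\omega_{S_\tau}(1)$ have a common argument. Also $S_\tau\ne\T$ for almost all $\tau$, since $\mu$ does not have full support. Thus almost all $S_\tau$ are arcs with a common center, and the support of $\mu$ is an arc. \qed

\section{Uniqueness of the saddle point}\label{S:unique}

In this section we determine the kernel of the second variation of $E$ at a minimizer. Uniqueness and analyticity both follow from this computation.

\subsection{The second variation}

Let $\mu$ be a minimizer with support $S=[-\alpha,\alpha]$. Let $\mathcal V$ be the space of real functions in $L^{3/2}(S)$ with integral zero, and let
\[
\mathcal N:=\{\nu\in\mathcal V:W*\nu\text{ is constant on }S\}.
\]
By \eqref{E:w} we have $E(\mu+t\nu)=E(\mu)+t^2E(\nu)$ for $\nu\in\mathcal V$. The bounded $\nu$ supported where $\rho$ is bounded below are admissible variations, and they are dense in $\mathcal V$. Hence $E\ge0$ on $\mathcal V$. By Cauchy--Schwarz, $E(\nu)=0$ if and only if $\nu\in\mathcal N$. Lemma \ref{L:eq} gives $\rho'\in\mathcal V$, and differentiating \eqref{E:w} gives $\rho'\in\mathcal N$.

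On $(-2\pi,2\pi)$ we may write $-W(\theta)=\log|\theta|+H_q(\theta)$, with $H_q$ even and analytic. The Chebyshev polynomials satisfy
\begin{equation}\label{E:Cheb}
\log|x-y|=-\log2-\sum_{k\ge1}\frac2kT_k(x)T_k(y)\qquad(x,y\in[-1,1]).
\end{equation}
It follows that the Chebyshev moments of any $\nu\in\mathcal N$ decay exponentially. Thus $\nu=\psi/\sqrt{\alpha^2-\theta^2}$ with $\psi$ analytic on $S$.

\begin{lemma}\label{L:kernel}
Suppose that $\mu$ is even. Then $\rho$ is nonincreasing on $[0,\alpha]$, the function $R$ has simple zeros at $\pm\alpha$, and $w'>0$ on $(\alpha,\pi)$. Furthermore, $\mathcal N=\R\rho'$.
\end{lemma}

\begin{proof}
We treat the odd functions by a Perron--Frobenius argument. Call an odd function {\it positive} if it is nonnegative on $(0,\pi)$. For odd $\nu\in\mathcal V$, let $\mathcal T\nu$ be the balayage of $A*\nu$ onto $S$. It is odd, and $G*\mathcal T\nu=K*\nu$ on $S$. Hence $\mathcal T$ is symmetric with respect to $I$, and its fixed points are the odd elements of $\mathcal N$.

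The balayage of a function bounded by $1$ is bounded by $2\pi\omega_S$, so $\mathcal T$ is compact. By reflection, the balayage of an odd measure is computed with harmonic measure in the upper half-plane slit along $S$. If $\nu\ne0$ is positive, then as in \eqref{E:odd} we therefore have
\begin{equation}\label{E:pos}
\mathcal T\nu\ge A*\nu>0\qquad\text{on }(0,\alpha).
\end{equation}
Since $\mathcal T\rho'=\rho'$, the Krein--Rutman Theorem gives a positive eigenfunction $\nu_0$ with eigenvalue $\lambda\ge1$. As $0\le E(\nu_0)=(1-\lambda)I(\nu_0)$, we have $\lambda=1$.

Let $\nu\in\mathcal N$ be odd, and let $|\nu|$ be the odd function that agrees with the absolute value of $\nu$ on $(0,\alpha)$. Then $\mathcal T|\nu|-|\nu|$ is positive and $I(\mathcal T|\nu|-|\nu|,\nu_0)=0$. Since $G*\nu_0>0$ on $(0,\pi)$, we get $\mathcal T|\nu|=|\nu|=|\mathcal T\nu|$. By \eqref{E:pos}, this forces $\nu$ to have one sign on $(0,\alpha)$. Thus the odd part of $\mathcal N$ is one-dimensional, and we may take $\nu_0=-\rho'$.

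The potential of $A*\nu_0-\nu_0$ equals $w'$ on the circle. It is superharmonic, and not harmonic, in the slit half-plane, and it vanishes on the boundary. Hence $w'>0$ on $(\alpha,\pi)$. Opening the tip of the slit by a square root and applying Hopf's Lemma gives $w'(\theta)\ge c\sqrt{\theta-\alpha}$ near $\alpha$. Since $R=(w')^2$ there, the zero of $R$ at $\alpha$ is simple.

It remains to exclude even elements. Let $\nu_j=\psi_j/\sqrt{\alpha^2-\theta^2}\in\mathcal N$ for $j=1,2$, and put $C_j(\zeta):=\int\nu_j(\theta)(\zeta-\theta)^{-1}d\theta$. The integral of $C_1C_2$ around $S$ vanishes, by the decay at infinity. Shrinking the contour to $S$ gives
\[
\frac{\pi^2}{2\alpha}\left(\psi_1\psi_2(\alpha)-\psi_1\psi_2(-\alpha)\right)+\int_S\left(\nu_2C_1+\nu_1C_2\right)d\theta=0,
\]
where $C_j$ now denotes the principal value. On $S$ we have $C_j=-H_q'*\nu_j$, and $H_q'$ is odd, so the last integral is zero.

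Take $\nu_1=\rho'$, for which $\psi_1(\alpha)=-\psi_1(-\alpha)\ne0$, and let $\nu_2$ be even. We find $\psi_2(\pm\alpha)=0$. Then $\nu_2'$ is an odd element of $\mathcal N$, so $\nu_2$ is a multiple of $\rho$. Since $\nu_2$ has integral zero, it vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{T:phase}}

By Proposition \ref{P:arc}, any two minimizers can be rotated to measures $\mu_1,\mu_2$ whose supports are centered arcs $S_1\subseteq S_2$. Let $\mu$ be the average of $\mu_2$ and its reflection. Then $W*\mu=-F$ on $S_2$, so $\mu$ is an even minimizer. For $j=1,2$ we have
\[
E(\mu_j-\mu)=E(\mu_j)+E(\mu)-2\int W*\mu\,d\mu_j=0.
\]
Thus $\mu_j-\mu$ is a bounded element of $\mathcal N=\R\rho'$. Since $\rho'$ is unbounded, $\mu_1=\mu=\mu_2$. Together with Lemmas \ref{L:eq} and \ref{L:kernel}, this proves part (1). The monotonicity of $\rho$ also gives $\widehat\mu_q(1)>0$.

By uniqueness, $\mu_q$ is weakly continuous in $q$. By \eqref{E:R}, $R$ is then continuous in $q$, uniformly in a strip. Since $R<0$ on $[0,\alpha)$ and $R>0$ on $(\alpha,\pi)$, the endpoint $\alpha=\alpha(q)$ is continuous.

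For $(q,t)$ near $(q_0,\alpha(q_0))$, we seek an even $\psi\in C[-1,1]$ such that $\psi(\theta/t)/(\pi\sqrt{t^2-\theta^2})$ has integral one and has constant convolution with $W$ on $[-t,t]$. By \eqref{E:Cheb}, this is the equation $\psi=1+\mathcal K_{q,t}\psi$, where
\[
\mathcal K_{q,t}\psi:=\sum_{k\ge1}kh_kT_k\qquad\text{if}\qquad\int_{-1}^1\frac{H_q(t(x-y))\psi(y)}{\pi\sqrt{1-y^2}}\,dy=\sum_{k\ge0}h_kT_k(x).
\]
The operators $\mathcal K_{q,t}$ are compact and analytic in $(q,t)$. At $(q_0,\alpha(q_0))$ the operator $1-\mathcal K$ is injective on even functions, by Lemma \ref{L:kernel}. There is therefore a unique solution $\psi_{q,t}$, which is analytic in $(q,t)$. For $t=\alpha(q)$ it describes $\mu_q$, and so $\psi_{q,\alpha(q)}(1)=0$.

Differentiating the corresponding measures with respect to $t$ at $t=\alpha$ gives
\[
\frac{(\partial_t\psi)(\theta/\alpha)}{\pi\sqrt{\alpha^2-\theta^2}}-\frac{(\theta\rho(\theta))'}\alpha.
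\]
This is an even element of $\mathcal N$, and so it vanishes. Comparing the singularities at $\alpha$ shows that $\partial_t\psi(1)\ne0$. By the Implicit Function Theorem, $\alpha(q)$ is analytic. Hence so is $F(q)$, which equals $\log(\alpha/2)+h_0$ by \eqref{E:w} and \eqref{E:Cheb}.

Since $F(q')\ge-E_{q'}(\mu_q)$ with equality at $q'=q$, we have
\begin{equation}\label{E:eps}
\varepsilon(q)=\sum_{k\ge1}\frac{qa_k'(q)}k\,\widehat\mu_q(k)^2.
\end{equation}
For $q$ near $q_H$ we have $a_k\le z(q^2)<1$ for all $k\ge2$, and \eqref{E:test} gives
\[
\left(1-z(q^2)\right)\sum_{k\ge2}\frac{\widehat\mu_q(k)^2}k\le(a_1-1)\left(\widehat\mu_q(1)^2-\frac14\right).
\]
Thus $\widehat\mu_q(1)\ge\frac12$, and the higher coefficients tend to zero as $q\downarrow q_H$. Every weak limit is a positive measure, which forces $\widehat\mu_q(1)\to\frac12$. So $\varepsilon(q)\to\varepsilon_H$ by \eqref{E:eps}.

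Finally, $F(q)\to\infty$ as $q\to1$. Under (H2) this follows from \eqref{E:test}, since $z$ is unbounded. Under (H1), the test measure with coefficients $q^{k/2}$ gives $F\ge\log(1-q)-\sum b_m\log(1-q^{m+1})$, and $\sum b_m\ge2$. Also $F$ is convex in $\log q$, because $c_N(n)\ge0$. Thus $\varepsilon$ is analytic, nondecreasing and unbounded, and hence strictly increasing. \qed

\section{Asymptotic behavior of the partition function and its coefficients}\label{S:asymp}

We now apply the Saddle Point Method to \eqref{E:int}. After removing the rotational symmetry, we use Shcherbina's change of variables \cite{Shc}, which turns the integral into a quadratic perturbation of the Gaussian Unitary Ensemble. The coefficients are then recovered by a local limit argument.

\subsection{Quadratic perturbations of the Gaussian ensemble}

Let $\Ex$ denote expectation for the probability density on $\R^N$ proportional to $\prod_{i<j}(x_i-x_j)^2e^{-2N\sum x_j^2}$. Let $d\sigma:=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$, and put
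\[
M:=\sum_{j=1}^N\delta_{x_j}-N\sigma,\qquad\xi_k:=\frac2{\sqrt k}\int T_k\,dM.
\]
We need three standard facts. First, $\max|x_j|\to1$ in probability \cite{AGZ}. Second, any finitely many of the $\xi_k$ converge in law to independent standard Gaussians \cite{Joh}. Third, there is $c>0$ such that
\begin{equation}\label{E:conc}
\Ex\exp\left(c\left(\int u\,dM\right)^2\right)\le2
\end{equation}
for all $N$ and all $1$-Lipschitz $u$ with $u'=0$ outside $[-2,2]$. This combines Gaussian concentration \cite[Theorem 2.3.5]{AGZ} with the uniform bound $O(1/N)$ for the difference between the mean distribution function and that of $\sigma$ \cite{GT}.

\begin{lemma}\label{L:GUE}
Let $\mathcal L_N$ be real symmetric kernels that are analytic, and converge uniformly, in a complex neighborhood of $[-1,1]^2$. Write the limit as $\sum_{k,l\ge0}\lambda_{kl}T_k(x)T_l(y)$, and suppose that all eigenvalues of $\Lambda:=(\frac12\sqrt{kl}\,\lambda_{kl})_{k,l\ge1}$ are less than $1$. Let $\mathcal A_N$ be events of probability tending to $1$ on which, uniformly, $\max|x_j|\le1+o(1)$ and $\xi_k=o(N)$ for each $k$. Then
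\[
\Ex\left[\exp\left(\iint\mathcal L_N\,dM\,dM\right);\mathcal A_N\right]\to\det(1-\Lambda)^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Choose $r<1$ such that the entries of $\Lambda$ are $O(r^{k+l})$, and differ by $o(1)r^{k+l}$ from those of the matrix attached to $\mathcal L_N$. Put $Y:=\sum r^k\xi_k^2$. On $\mathcal A_N$, for large $N$, all $x_j$ lie in a fixed interval on which $T_k'=O(r^{-k/4})$. Hence \eqref{E:conc} and convexity give $\Ex[e^{c'Y};\mathcal A_N]\le2$ for some $c'>0$. With $\xi:=(\xi_1,\dots,\xi_D,0,\dots)$, Cauchy--Schwarz gives
\[
\left|\iint\mathcal L_N\,dM\,dM-\frac12\langle\Lambda\xi,\xi\rangle\right|\le\left(O\left(r^{D/2}\right)+o(1)\right)Y.
\]
The exponent therefore converges in law to the quadratic form $\frac12\Lambda$ in independent standard Gaussians, whose exponential has mean $\det(1-\Lambda)^{-1/2}$. It remains to prove uniform integrability. By H\"older's inequality, with $D$ large, it suffices to show that
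\begin{equation}\label{E:UI}
\Ex\left[e^{\beta|\xi|^2/2};\mathcal A_N\right]=O(1)\qquad\text{for each $D$ and each $\beta<1$}.
\end{equation}

Let $|\xi|\le\delta_NN$ on $\mathcal A_N$, where $\delta_N\to0$. For $t\in\R^D$ with $|t|\le\delta_NN+1$, define $\psi:=-\sum t_kU_{k-1}/(2\sqrt k)$, where the $U_k$ are the Chebyshev polynomials of the second kind. Write $\psi[x,y]:=(\psi(x)-\psi(y))/(x-y)$. The $U_k$ are orthonormal for $\sigma$, and $U_{k-1}[x,y]=2\sum_{j=0}^{k-2}U_j(x)U_{k-2-j}(y)$. This gives
\begin{gather*}
\iint\psi[x,y]\,d\sigma\,d\sigma=4\int x\psi\,d\sigma,\qquad\iint\psi[x,y]^2d\sigma\,d\sigma+4\int\psi^2d\sigma=|t|^2,\\
2\int\psi[x,y]\,d\sigma(y)-4x\psi(x)=\sum_k\frac{2t_k}{\sqrt k}T_k(x).
\end{gather*}
For large $N$, the map $x_j\mapsto x_j+\psi(x_j)/N$ is injective on $\mathcal A_N$. Including the Jacobian, it multiplies the density by the exponential of
\[
\sum_{i,j}\log\left(1+\frac{\psi[x_i,x_j]}N\right)-\sum_j\left(4x_j\psi(x_j)+\frac{2\psi(x_j)^2}N\right).
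\]
By the three identities, this equals $\langle t,\xi\rangle-\frac12|t|^2+o(|t|^2+|\xi|^2)$, uniformly on $\mathcal A_N$. The integral of the exponential over $\mathcal A_N$ is a probability, and so is at most $1$. We multiply by $e^{-\delta|t|^2}$, integrate over $t$, and keep only the range $|t-\xi|\le1$. This proves \eqref{E:UI} with $\beta=1-6\delta$, for any $\delta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:Z}}\label{S:Z}

Let $\chi=\chi_q$ be the increasing map that carries $\sigma$ to $\mu_q$. Near an endpoint, the mass of either measure within distance $t$ is $t^{3/2}$ times a non-vanishing analytic function. Hence $\chi$ is analytic near $[-1,1]$, with $\chi'>0$ (cf.\ \cite[Lemma 1]{Shc}), and it depends continuously on $q$ in a complex neighborhood. Define
\[
\mathcal L_q(x,y):=\log\frac{\chi(x)-\chi(y)}{x-y}+H_q\left(\chi(x)-\chi(y)\right)-\sin\chi(x)\sin\chi(y),
\]
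and let $\Lambda_q$ be the matrix attached to this kernel as in Lemma \ref{L:GUE}.

We check that the eigenvalues of $\Lambda_q$ are less than $1$. A unit eigenvector $v$ with eigenvalue $\lambda\ne0$ decays exponentially. There is thus a signed measure on $[-1,1]$ of mass zero with Chebyshev moments $\frac12\sqrt k\,v_k$, whose image $\nu$ under $\chi$ lies in $\mathcal V$. By \eqref{E:Cheb},
\[
\frac{1-\lambda}2=E(\nu)+\left(\int\sin\theta\,d\nu\right)^2.
\]
This is positive, because $\mathcal N=\R\rho'$ and $\int\rho'\sin\theta\,d\theta=-\widehat\mu_q(1)\ne0$.

For uniformity it suffices to treat a sequence $q=q_N\to q_0\in(q_H,1)$. Let $\mathbb Q$ be the probability measure on $\T^N$ given by the integrand of \eqref{E:int}. Under $\mathbb Q$, the measure $L_N$ lies in any given neighborhood of the rotations of $\mu_{q_0}$, except with probability $O(e^{-cN^2})$.

We next exclude outliers. Let $L'$ be the empirical measure of $\theta_2,\dots,\theta_N$. The conditional density of $\theta_1$ is proportional to $\exp(-2(N-1)W*L')$. Fix $\delta>0$, and suppose that $L'$ is close enough to a rotation $\mu$ of $\mu_{q_0}$. Lemma \ref{L:kernel} shows that $w>0$ off the support. By lower semicontinuity there is thus $c=c(\delta)>0$ such that $W*L'\ge-F+2c$ at distance at least $\delta$ from the support of $\mu$. On the other hand, $\int W*L'\,d\mu=\int W*\mu\,dL'\le-F+c$, since $W*\mu$ is continuous. Jensen's inequality with respect to $\mu$, whose density is bounded, now bounds the normalizing integral from below. The conditional probability that $\theta_1$ is at distance at least $\delta$ from the support is therefore $O(e^{-2cN})$.

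Let $\mathcal B_N$ be the event that, after the rotation that makes $\widehat L_N(1)$ positive, $L_N$ is within Wasserstein distance $\delta_N$ of $\mu_{q_0}$ and all $|\theta_j|\le\alpha(q_0)+\delta_N$. We have shown that $\mathbb Q(\mathcal B_N)\to1$ if $\delta_N\to0$ slowly enough. Put $\mathcal A_N:=\mathcal B_N\cap\{|\arg\widehat L_N(1)|\le N^{-1/2}\}$. By rotation invariance,
\begin{equation}\label{E:gauge}
\begin{split}
\int_{\mathcal A_N}e^{-\left(\sum\sin\theta_j\right)^2}d\mathbb Q&=\int_{\mathcal B_N}\int_{|\phi|\le N^{-1/2}}e^{-N^2|\widehat L_N(1)|^2\sin^2\phi}\,\frac{d\phi}{2\pi}\,d\mathbb Q\\
&\sim\frac1{2\sqrt\pi\,\widehat\mu_q(1)N}.
\end{split}
\end{equation}

We evaluate the left side in a second way by substituting $\theta_j=\chi(x_j)$. The Jacobian supplies the diagonal values of the first term of $\mathcal L_q$. Thus $Z_N(q)$ times the left side of \eqref{E:gauge} equals
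\begin{equation}\label{E:subst}
\frac1{N!(2\pi)^N}\int_{\mathcal A_N}\prod_{i<j}(x_i-x_j)^2\exp\left(\sum_{i,j}\mathcal L_q(x_i,x_j)\right)dx.
\end{equation}
On $[-1,1]$ we have $\int\log|x-y|\,d\sigma(y)=x^2-\frac12-\log2$, and so \eqref{E:w} gives
\[
\int\mathcal L_q(x,y)\,d\sigma(y)=F(q)+\frac12+\log2-x^2.
\]
By analyticity this also holds near $[-1,1]$. Consequently,
\[
\sum_{i,j}\mathcal L_q(x_i,x_j)=N^2\left(F(q)+\frac34+\log2\right)-2N\sum_jx_j^2+\iint\mathcal L_q\,dM\,dM.
\]
Mehta's integral and the asymptotics of the Barnes function give
\begin{align*}
\frac1{N!(2\pi)^N}\int_{\R^N}\prod_{i<j}(x_i-x_j)^2e^{-2N\sum x_j^2}dx&=(2\pi)^{-\frac N2}(4N)^{-\frac{N^2}2}\prod_{j=1}^{N-1}j!\\
&\sim e^{\zeta'(-1)}N^{-\frac1{12}}e^{-N^2\left(\frac34+\log2\right)}.
\end{align*}
In the Gaussian ensemble, $\sum\sin\chi(x_j)=\int\sin\chi\,dM$ is bounded in probability by \eqref{E:conc}. The events $\mathcal A_N$ therefore satisfy the hypotheses of Lemma \ref{L:GUE} if $\delta_N\to0$ slowly enough. So \eqref{E:subst} is asymptotic to
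\[
e^{\zeta'(-1)}\det(1-\Lambda_q)^{-\frac12}N^{-\frac1{12}}e^{N^2F(q)}.
\]
Comparing with \eqref{E:gauge} proves the theorem. \qed

\subsection{Proof of Theorem \ref{T:c}}

We may again assume that $q=q_N\to q_0$. We first show that
\begin{equation}\label{E:minor}
\left|Z_N\left(qe^{i\phi}\right)\right|\le Z_N(q)\left(e^{-cN^2\phi^2}+O\left(e^{-cN^2}\right)\right)\qquad(|\phi|\le\pi).
\end{equation}
Put $\Delta_k:=a_k(q)-\Re a_k(qe^{i\phi})$. The condition on the greatest common divisor gives $\Delta_1\ge c\phi^2$. Under (H1) all $\Delta_k\ge0$, and we set $B(\nu):=|\widehat\nu(1)|^2$. In the other case
\[
|\Delta_k|\le\sum_mz_mq^{km}(1-\cos km\phi)\le\frac1{k^2}\sum_mz_{km}q^{km}(1-\cos km\phi)\le\frac{\Delta_1}{k^2},
\]
and we set $B(\nu):=|\widehat\nu(1)|^2-\sum_{k\ge2}k^{-3}|\widehat\nu(k)|^2$. In both cases, the modulus of the integrand of \eqref{E:int} at $qe^{i\phi}$ is at most $\exp(-N^2\Delta_1B(L_N))$ times its value at $q$.

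The function $B$ is continuous, and it is positive on the compact set $\{\widetilde E_{q_0}\le-F(q_0)\}$. This follows from $\widehat\mu_{q_0}(1)>0$ in the first case, and from Lemma \ref{L:first} in the second. Hence there is $\delta>0$ such that $\widetilde E_{q_0}\ge-F(q_0)+\delta$ wherever $B\le\delta$. The region $B(L_N)>\delta$ gives the first term of \eqref{E:minor}. On the remaining region we use $|a_k(qe^{i\phi})|\le z(q^k)$, and the large deviation principle gives the second term.

Now consider the distribution that gives mass $c_N(m)q^m/Z_N(q)$ to the point $(m-n)/N$. Put $v:=q_0\varepsilon'(q_0)$. Since $\varepsilon(q)=n/N^2$, Theorem \ref{T:Z} shows that its moment generating function satisfies
\[
e^{-yn/N}\frac{Z_N\left(qe^{y/N}\right)}{Z_N(q)}\to e^{vy^2/2}\qquad(y\in\R).
\]
Its characteristic function therefore converges to $e^{-vy^2/2}$, and \eqref{E:minor} forces $v>0$. By Cauchy's Theorem, \eqref{E:minor} and dominated convergence,
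\[
\frac{Nc_N(n)q^n}{Z_N(q)}=\frac1{2\pi}\int_{-\pi N}^{\pi N}e^{-iyn/N}\frac{Z_N\left(qe^{iy/N}\right)}{Z_N(q)}\,dy\to\frac1{\sqrt{2\pi v}}.
\]
Inserting Theorem \ref{T:Z} gives the stated formula. \qed

\end{document}
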